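\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{On the Cauchy law for Herglotz-Pick functions\\
as a consequence of the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Aizenman and Warzel states that if the boundary values of a
Herglotz-Pick function are real and have a limiting distribution over long
intervals, then that distribution is a Cauchy law. The theorem is derived here,
in full generality, from one application of the maximum principle. The point is
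that the integral of a harmonic function over a horizontal window is itself
harmonic, as a function of the window's half-length and height. The proof needs
no representation theorem, no Abelian theorem and no Fourier analysis.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The resolvent of a self-adjoint operator $H$ gives rise to functions, such as
\begin{equation}
F(z) \ = \ \langle \phi , (H-z)^{-1} \phi \rangle \, ,
\end{equation}
which are analytic on $\C^+ = \{ z \in \C : \Im z > 0\}$ and take values in
$\overline{\C^+} = \C^+ \cup \R$. These two properties define the Herglotz-Pick
(HP) class. If the underlying spectral measure is singular, the boundary values
$F(x+i0)$ are real for almost every $x$. Aizenman and Warzel
\cite[Thm.~2.3]{AW} proved that whenever such real boundary values have a
limiting distribution over long intervals, it is a Cauchy distribution. This
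explains why the same law is found for spectra as different as those of Poisson
and of random matrix type.

The purpose of this note is to give a simpler proof of that theorem. The proof
in \cite{AW} has four stages. An Abelian lemma converts averages over intervals
into averages against the Poisson kernel. The Poisson representation of bounded
analytic functions evaluates the latter. The test function $1/(w+i)$ shows that
$F(iy)$ converges as $y \to \infty$. Finally, the test functions $e^{itw}$ give
a characteristic function, from which the law is recognized by Fourier
uniqueness.

Here we work with the intervals directly. The integral of a harmonic function
over $[-x,x]+iy$ is harmonic in the quadrant $x,y>0$. The theorem's hypothesis
is a statement about this integral along one side of the quadrant, and its
conclusion is one about the normal derivative along the other side. The maximum
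principle leads from the first to the second. As the harmonic function we take
the Cauchy law itself, with parameter $F(z)$, so that there is no transform to
compute or to invert.

The appearance of the Cauchy law in this context was first argued in the theory
of quantum transport \cite{Mello,FS}; see \cite{AW} for that history. Bouchaud
and Potters \cite[App.~A]{BP} gave a simplified informal account of the argument
of \cite{AW}, which retains the change of averaging kernel and the
characteristic function. Najnudel and Nikeghbali \cite[Sec.~3]{NN} recently
found a different proof, by periodic approximation, for point measures which
satisfy a discrepancy condition. In that case their method also gives the
existence of the limiting distribution.

Several ideas used below are old. Composing harmonic measure with $F$ is the
device behind L\"owner's lemma \cite{Loewner}, the preservation of Cauchy laws
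studied by Letac \cite{Letac}, and the value distribution theory of Breimesser
and Pearson \cite{BrP} (cf.~\cite[Sec.~2]{Remling}). The qualitative content of
Lemma~\ref{lem:window} is classical, being a version at infinity of Fatou's
theorem on radial limits \cite{Fatou}. For analytic functions it can be found in
\cite[Lemma~2.5]{AW} and, with a converse, in \cite[Thm.~4.6]{Kun}, in both
cases by way of the Poisson integral. The computation \eqref{eq:harmonic} is the
one behind d'Alembert's formula for the wave equation, and the treatment of the
point at infinity is that of Phragm\'en and Lindel\"of \cite{PL}. What we have
not found elsewhere is the comparison argument in the quadrant, and the
resulting proof of the theorem.

\section{The Cauchy law under shift amenability}

\subsection{Statement and proof of the main result}

We use the terminology of \cite{AW}, and write $\nu(\psi) = \int \psi \, d\nu$.

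\begin{definition}
A measurable $K : \R \to \C$, defined almost everywhere, is \emph{shift
amenable} if some probability measure $\nu$ on $\C$, its \emph{distribution
under shifts}, satisfies
\begin{equation}\label{eq:amenable}
\lim_{x\to\infty} \frac{1}{2x} \int_{-x}^{x} \Psi(K(s)) \, ds \ = \ \nu(\Psi)
\end{equation}
for all bounded continuous functions $\Psi$ on $\C$.\footnote{In \cite{AW} the
test functions are defined on the closure of the range of $K$. By restriction
and extension, the two definitions agree.}
\end{definition}

\begin{theorem}[Aizenman and Warzel]\label{thm:main}
Suppose that $F$ is in the HP class, and that:
\begin{enumerate}
\item the limit $F_0(x) := \lim_{y \downarrow 0} F(x+iy)$ exists and is real for
almost every $x \in \R$,
\item $F_0$ is shift amenable.
\end{enumerate}
Then $\Gamma := \lim_{y\to\infty} F(iy)$ exists in $\overline{\C^+}$, and the
distribution of $F_0$ under shifts is the Cauchy law $P_\Gamma$.
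\end{theorem}

Here $P_w$, for $w \in \overline{\C^+}$, is the Cauchy law of center $\Re w$ and
width $\Im w$, which for real $w$ is the point mass at $w$. Thus, for $\psi$ in
the space $C_c(\R)$ of real continuous functions of compact support,
\begin{equation}\label{eq:cauchy}
P_w(\psi) \ = \ \int_\R \psi(\Re w + s \Im w) \, \frac{ds}{\pi (1+s^2)}
\ = \ \frac{1}{\pi} \Im \int_\R \frac{\psi(t)\, dt}{t-w} \, ,
\end{equation}
the last expression being valid for $w$ outside the support of $\psi$. The first
integral shows that $w \mapsto P_w(\psi)$ is bounded and continuous on
$\overline{\C^+}$, and equals $\psi$ on $\R$. The second shows that it is
harmonic on $\C^+$, and tends to $0$ as $|w| \to \infty$.

The proof of the theorem rests on the following estimate.

\begin{lemma}\label{lem:window}
Let $u : \C^+ \to [-M,M]$ be harmonic, with limits
$u(s) := \lim_{y\downarrow 0} u(s+iy)$ at almost every $s \in \R$. If
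$\varepsilon, R > 0$ are such that
\begin{equation}\label{eq:hyp}
\left| \frac{1}{2x} \int_{-x}^{x} u(s)\, ds \right| \ \le \ \varepsilon
\qquad \text{for all } x \ge R \, ,
\end{equation}
then $|u(iy)| \le \varepsilon + M R^2 / y^2$ for all $y > 0$.
\end{lemma}

\begin{proof}
For $z = x+iy$ in the closed quadrant $Q = \{ x \ge 0,\ y \ge 0 \}$ let
\[
W(z) \ := \ \frac12 \int_{-x}^{x} u(s+iy) \, ds \, .
\]
Then $|W| \le Mx$. The function $W$ is continuous on $Q$, since it is
$M$-Lipschitz in $x$ and, by bounded convergence, continuous in $y$. It is
harmonic in the interior, since
\begin{equation}\label{eq:harmonic}
2\, W_{xx} \ = \ u_x(x+iy) - u_x(-x+iy)
\ = \ \int_{-x}^{x} u_{xx}(s+iy) \, ds \ = \ -2\, W_{yy} \, .
\end{equation}
We claim that on $Q \setminus \{0\}$
\begin{equation}\label{eq:comparison}
|W(z)| \ \le \ B(z) \ := \ \Re \Big( \varepsilon z + \frac{MR^2}{z} \Big)
\ = \ x \, \Big( \varepsilon + \frac{MR^2}{|z|^2} \Big) \, .
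\end{equation}
The lemma follows from this on dividing by $x$ and letting $x \downarrow 0$.

Where $x = 0$ or $|z| \le R$ the claim holds because $|W| \le Mx$, and on
$[R,\infty)$ it holds by \eqref{eq:hyp}. This covers the boundary of the
remaining region $D = \{ x>0,\ y>0,\ |z| > R \}$. To control infinity we use the
harmonic function $b(z) = \Re \big[ (e^{-i\pi/4} z)^{3/2} \big]$ (principal
branch), which on $Q$ is at least $\cos(3\pi/8)\, |z|^{3/2}$. For $\delta > 0$
the harmonic functions $\pm W - B - \delta b$ are negative on $\partial D$, and
tend to $-\infty$ as $|z| \to \infty$. By the maximum principle they are
negative in $D$. Letting $\delta \downarrow 0$ gives \eqref{eq:comparison}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Let $\nu$ be the distribution of $F_0$ under shifts. Taking
$\Psi(w) = \min\{1,|\Im w|\}$ in \eqref{eq:amenable} shows that $\nu(\R) = 1$.
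For $\psi \in C_c(\R)$ consider the bounded function
\[
u(z) \ := \ P_{F(z)}(\psi) - \nu(\psi) \, .
\]
It is harmonic, because the analytic function $F$ is either constant or, being
an open map, takes its values in $\C^+$. By the first assumption the boundary
values of $u$ are $\psi(F_0(s)) - \nu(\psi)$ almost everywhere. By the second,
\eqref{eq:hyp} holds for every $\varepsilon > 0$ with a suitable $R$.
Lemma~\ref{lem:window} therefore gives
\begin{equation}\label{eq:limit}
\lim_{y \to \infty} P_{F(iy)}(\psi) \ = \ \nu(\psi)
\qquad \text{for all } \psi \in C_c(\R) \, .
\end{equation}
Let $\Gamma$ be an accumulation point of $F(iy)$, as $y \to \infty$, in the
compact space $\overline{\C^+} \cup \{\infty\}$. If $\Gamma = \infty$ then
\eqref{eq:limit} gives $\nu = 0$, which is false. So $\Gamma$ is finite, and
\eqref{eq:limit} gives $\nu = P_\Gamma$. As a Cauchy law determines its center
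and width, the accumulation point is unique, and $F(iy) \to \Gamma$.
\end{proof}

\subsection{Examples and the relation with the original argument}

The three possible locations of $\Gamma$ in the last step are illustrated by the
following functions.
\begin{enumerate}
\item The periodic function $F(z) = -\pi \cot(\pi z)$ has
$F(iy) = i\pi \coth(\pi y) \to i\pi$. Its distribution under shifts is the
centered Cauchy law of width $\pi$.
\item For $F(z) = -1/z$ one has $\Gamma = 0$, and $\nu$ is the point mass at $0$.
\item For $F(z) = z$ one has $\Gamma = \infty$. All the mass escapes, and $F_0$
is not shift amenable.
\end{enumerate}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The Poisson kernel enters above only as the density of the law which is to
be identified. The theorem that a bounded analytic function is the Poisson
integral of its boundary values (cf.~\cite[Ch.~11]{Duren}), which is quoted in
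\cite{AW}, is not used. An elementary proof of that theorem already requires the
properties listed after \eqref{eq:cauchy}, a maximum principle or other
uniqueness argument in an unbounded domain, and bounded convergence at the
boundary. Applied to $W$, these same means yield all of
Theorem~\ref{thm:main}, so that the other three stages of the original argument
drop out.

\item For $a \in \R$, replacing $F$ by $F(\cdot + a)$ changes the averages in
\eqref{eq:amenable} by $O(1/x)$ and hence leaves $\nu$ unchanged. Thus
$F(a+iy) \to \Gamma$ for every $a$, as is also shown in \cite[Lemma~2.5]{AW}.

\item In deriving \eqref{eq:limit} only test functions of compact support were
used. If the second assumption is weakened to the vague convergence of the
distributions of $F_0$ over $[-x,x]$, the same proof therefore shows that the
limit is either a Cauchy law or zero. A partial loss of mass cannot occur.
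\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and S. Warzel,
On the ubiquity of the Cauchy distribution in spectral problems.
\emph{Probab. Theory Related Fields} {\bf 163} (2015), 61--87. arXiv:1312.7769.

\bibitem{BP} J.-P. Bouchaud and M. Potters,
Two short pieces around the Wigner problem. arXiv:1809.02205 (2018).

\bibitem{BrP} S. V. Breimesser and D. B. Pearson,
Asymptotic value distribution for solutions of the Schr\"odinger equation.
\emph{Math. Phys. Anal. Geom.} {\bf 3} (2000), 385--403.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}.
Academic Press, New York, 1970.

\bibitem{Fatou} P. Fatou, S\'eries trigonom\'etriques et s\'eries de Taylor.
\emph{Acta Math.} {\bf 30} (1906), 335--400.

\bibitem{FS} Y. V. Fyodorov and H.-J. Sommers,
Statistics of resonance poles, phase shifts and time delays in quantum chaotic
scattering: Random matrix approach for systems with broken time-reversal
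invariance. \emph{J. Math. Phys.} {\bf 38} (1997), 1918--1981.

\bibitem{Kun} R. Kunisada,
On almost convergence on the real line and its application to bounded analytic
functions. arXiv:2301.01629 (2023).

\bibitem{Letac} G. Letac, Which functions preserve Cauchy laws?
\emph{Proc. Amer. Math. Soc.} {\bf 67} (1977), 277--286.

\bibitem{Loewner} K. L\"owner,
Untersuchungen \"uber schlichte konforme Abbildungen des Einheitskreises.~I.
\emph{Math. Ann.} {\bf 89} (1923), 103--121.

\bibitem{Mello} P. A. Mello, in: \emph{Mesoscopic Quantum Physics}
(Les Houches, Session LXI), E.~Akkermans et al., eds.
Elsevier, Amsterdam, 1995, p.~435.

\bibitem{NN} J. Najnudel and A. Nikeghbali,
Cauchy laws for zeta logarithmic derivatives and stationary Stieltjes
transforms. arXiv:2609.15862 (2026).

\bibitem{PL} E. Phragm\'en and E. Lindel\"of,
Sur une extension d'un principe classique de l'analyse et sur quelques
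propri\'et\'es des fonctions monog\`enes dans le voisinage d'un point singulier.
\emph{Acta Math.} {\bf 31} (1908), 381--406.

\bibitem{Remling} C. Remling,
The absolutely continuous spectrum of Jacobi matrices.
\emph{Ann. of Math.} {\bf 174} (2011), 125--171.

\end{thebibliography}

\end{document}
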